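\documentclass[pra,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ten}[1]{\mbox{\textbf{\textsf{#1}}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dd}{\mathrm{d}}
\begin{document}

\title{Van der Waals interaction and spontaneous decay of an excited atom near a superlens with small or zero absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An excited two-level atom at a distance $z$ from a mirror-backed left-handed slab of thickness $d$ is studied beyond perturbation theory. Its van der Waals potential, whose perturbative value diverges for $z\le d$ in the absence of absorption, is shown to be finite for a dispersive slab even at zero absorption. For $z<d$ and a small free-space decay rate $\Gamma_0$, it scales as $(\Gamma_0\ln^2\Gamma_0)^{d/(2d-z)}$ in units of the lens frequency. We derive the prefactor, the time-dependent force and the crossover to the perturbative regime. The perturbative potential barrier is found to be at most of the order of the linewidth, whereas a magnetic mirror yields a barrier whose ratio to the linewidth is unbounded. Finally, the decay law is obtained. At the focus of a strictly lossless lens, a parallel dipole decays at the rate $3\lambda\Gamma_0/(16d)$, with $\lambda$ the wavelength, rather than at the zero rate predicted earlier.
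\end{abstract}

\maketitle

\section{Introduction}

A slab of left-handed material (LHM) with $\varepsilon=\mu=-1$ focuses propagating waves \cite{Veselago} and restores evanescent ones \cite{Pendry}. The response of this superlens is singular. Small deviations from the ideal parameters limit its resolution logarithmically \cite{Merlin}. As the absorption vanishes, the field acting on a nearby classical source diverges with a distance-dependent exponent, an effect known as anomalous localized resonance \cite{Review}. A polarizable particle reacts to this field by becoming cloaked \cite{Milton,Dong}, while particle--slab resonances occur at neighboring frequencies (see Sec.~6 of Ref.~\cite{Review}). In a lossless dispersive lens, the field of a prescribed source is finite at finite times but grows without bound \cite{Yaghjian}.

For an atom in front of a lossless lens backed by a mirror, K\"astel and Fleischhauer \cite{KF} predicted that a parallel dipole at the focus does not decay. Absorption weakens this inhibition \cite{Xu,Sambale}. Sambale, Welsch, Dung and Buhmann \cite{Sambale,Sambale2} studied the resonant van der Waals (vdW) potential in the same geometry. They found it to be infinite between the slab and the focus, and concluded that absorption is needed to obtain a finite value. For absorbing slabs they found a potential barrier numerically and proposed it for levitation. Their potential is of second order in the atom--field coupling, and they left open the effect of the shift and broadening of the transition.

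A nonperturbative framework for the decay \cite{Dung} and the force \cite{Buhmann04,Buhmann08} is available. It is also known that reservoirs with a power-law band edge produce bound states, incomplete decay and fractional powers of time \cite{John,Giraldi,Nakabayashi}. In those works the exponent is a property of the assumed reservoir. To our knowledge, the coupled problem of an atom and a superlens has not been solved.

We solve it here to leading order in the small ratio of the natural linewidth to the transition frequency, with retardation and both polarizations included. The solution holds down to zero absorption and contains the regime of Ref.~\cite{Sambale} as a limit. Section~\ref{basic} gives the basic equations. In Sec.~\ref{pot} we evaluate the Green tensor and derive the potential and the force. Section~\ref{decay} treats spontaneous decay, and Sec.~\ref{sum} contains remarks and a summary.

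\section{Basic equations}
\label{basic}

The slab fills the region between the planes at $-d$ and $0$ and has a perfectly conducting mirror on its back. The atom is held in vacuum at $z>0$. Its transition frequency is $\omega_{10}$, and its dipole moment points along a real unit vector $\mathbf n$ with components $n_\parallel$ and $n_\perp$. We use the causal Drude--Lorentz model
\begin{equation}
\varepsilon=\mu=1+\frac{\omega_P^2}{\omega_T^2-\omega^2-i\gamma\omega}\equiv-1+2w,\qquad\gamma\ge0 .
\end{equation}
Units are such that $\hbar$, the speed of light and the lens frequency $\omega_0=(\omega_T^2+\omega_P^2/2)^{1/2}$ equal unity. With $\Delta=\omega-1$,
\begin{equation}
\label{w}
w=a(\Delta+i\gamma/2)+O(|\Delta|^2+\gamma^2),\qquad a=\frac{2}{1-\omega_T^2}\ge2 .
\end{equation}
The absorption parameter of Ref.~\cite{Sambale} is $\eta=\im\varepsilon(1)\simeq a\gamma$.

The field enters through $\Psi(\omega)=\omega^2\,\mathbf n\cdot\ten G^{(1)}(z,z,\omega)\cdot\mathbf n+i\omega^3/6\pi$, where $\ten G^{(1)}$ is the scattering Green tensor. Writing the normal wave number as $ib$, we have \cite{Sambale}
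\begin{gather}
\label{Psi}
8\pi\Psi=n_\parallel^2(\omega^2I_s^0+I_p^2)+2n_\perp^2(\omega^2I_p^0+I_p^2)+\tfrac43i\omega^3,\\
\label{I}
I_\sigma^m=\int_{-i\omega}^\infty\dd b\,b^me^{-2bz}r_\sigma,\qquad
r_\sigma=\pm\frac{1\pm\chi x_1}{x_1\pm\chi},\\
\chi=\frac{\varepsilon b+b_1}{\varepsilon b-b_1},\qquad x_1=e^{-2b_1d},\qquad b_1^2=b^2+4\omega^2w(1-w).
\end{gather}
Here $m$ is an index, and upper and lower signs refer to $\sigma=p$ and $\sigma=s$. The $r_\sigma$ are even in $b_1$. For real $\omega$ and $\gamma>0$, the path follows the imaginary axis to $0$ and then the real axis. Since $\varepsilon=\mu$, replacing the mirror by a perfect magnetic one simply interchanges $r_s$ and $r_p$.

In macroscopic quantum electrodynamics \cite{Dung,Buhmann08}, the Hamiltonian reads
\begin{equation}
H=\omega_{10}\hat\sigma^\dagger\hat\sigma+H_F+(\hat\sigma+\hat\sigma^\dagger)[\hat a(v)+\hat a^\dagger(v)],
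\end{equation}
where the one-photon vector $v=v(z)$ has the spectral density $J=3\Gamma_0f\im\Psi$ with respect to $H_F$. Here $\Gamma_0$ is the free-space decay rate at the lens frequency. The cutoff $f=(1+\Lambda)^8/(\omega+\Lambda)^8$ makes the free-space Lamb shift finite; $\Lambda>0$ is fixed and drops out of the results. For $\gamma=0$, $J\,\dd\omega$ is the weak limit $\gamma\to0$, i.e., the mode density of the lossless system.

The self-energy is $\Sigma(\omega)=\int_0^\infty\dd\omega'J(\omega')/(\omega-\omega')$. We insert $2i\im\Psi(\omega')=\Psi(\omega')-\Psi(-\omega')$ and rotate the two terms to the imaginary axis, as in Ref.~\cite{Buhmann04}. For $\omega$ in the first quadrant this gives
\begin{equation}
\label{Sigma}
\Sigma=-3\pi\Gamma_0f\Psi+\Gamma_0R,\qquad
R(\omega)=\frac32\int_0^\infty\!\dd\xi\,\Psi(i\xi)\left[\frac{f(i\xi)}{\omega-i\xi}+\frac{f(-i\xi)}{\omega+i\xi}\right].
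\end{equation}
The off-resonant part $R$ is analytic near $\omega=1$ and real for real $\omega$. Because $|r_\sigma|\le1$ at imaginary frequencies, it is bounded uniformly in $\gamma$ and $d$ when $z$ is bounded away from zero. The same rotation gives $\|v\|^2=O(\Gamma_0)$ and $\|\partial_zv\|^2=O(\Gamma_0)$.

We use the rotating-wave approximation (RWA), whose error is estimated in Sec.~\ref{strong}. Let the atom be excited and the field be in its vacuum at $t=0$. The upper-state amplitude in the rotating frame is then
\begin{equation}
\label{c}
c(t)=\int\dd P(\omega')\,e^{-i(\omega'-1)t},\qquad
\int\frac{\dd P(\omega')}{\omega-\omega'}=\frac1{h(\omega)},\qquad h=\omega-\omega_{10}-\Sigma ,
\end{equation}
with $P$ a probability measure. A zero $\omega_*=\omega_{10}+U-i\Gamma/2$ of the analytically continued $h$ defines the potential $U$ and the decay rate $\Gamma$ of a dressed level. The formulas of Ref.~\cite{Sambale} follow on approximating $U-i\Gamma/2$ by $\Sigma(\omega_{10})$ and dropping $R$.

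\section{vdW potential}
\label{pot}

\subsection{Green tensor near the lens frequency}

We introduce
\begin{equation}
\nu=\frac zd,\qquad L=\ln\frac1{|w|},\qquad\kappa=\frac L{2d},
\end{equation}
and let $w\to0$ with $\omega=1+O(w)$ and with $\arg w$ bounded on the Riemann surface of the logarithm. We assume $d\ge d_0$ and $\kappa\ge\kappa_0$ for arbitrary fixed positive $d_0$ and $\kappa_0$. This covers a fixed slab as well as one whose thickness grows in proportion to $L$. The following estimates are uniform for $\nu$ in compact subsets of $(0,2)$. Put
\begin{equation}
\lambda_s=w(1+\kappa^{-2}),\qquad\lambda_p=e^{-i\pi}\lambda_s,\qquad
\kappa_\sigma=-\frac{\ln\lambda_\sigma}{2d}=\kappa+O(1/d),
\end{equation}
and abbreviate $x=e^{-2bd}$, $b_0=1/(1+d)$ and $\zeta=|w|L^2$. Since $d=O(L)$, expanding $b_1$ for $|b|\ge b_0/2$ gives
\begin{equation}
\label{expand}
x_1=x[1+O(\zeta)],\qquad\chi=-w\left[1+b^{-2}+O\big(\zeta(1+|b|^{-2})\big)\right].
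\end{equation}

We evaluate Eq.~(\ref{I}) on a path of four pieces. It runs straight from $-i\omega$ to $-ib_0$, along a quarter circle to $b_0$, straight to $\kappa_\sigma-\kappa/2$, and then horizontally to infinity. For $\gamma>0$ and real $\omega$ with $\arg w$ near $\pi/2$, no pole lies between this path and the original one, for the following reasons.

(i) For $|b|\le b_0$, the poles of $r_s$ are zeros of $\cosh b_1d+(\varepsilon b/b_1)\sinh b_1d=e^{-bd}+O(\zeta)$, which has none. Those of $r_p$ are zeros of $\varepsilon bd\cosh b_1d+b_1d\sinh b_1d=-bd\,e^{-bd}+O(\zeta)$. By Rouch\'e's theorem there is exactly one. Expansion about $b=0$ places it at $b\simeq4wd$, in the upper half-plane.

(ii) Between the third piece and the real axis, $|x|\gtrsim|w|^{1/2}\gg|\chi|$.

(iii) Between the fourth piece and the real axis, the arguments of $x_1$ and $\pm\chi$ differ by at most about $\pi/2$.

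On the new path the denominators stay away from zero for any bounded $\arg w$, as the estimates below show. The integral along it is therefore analytic in $\omega$ and $w$. It represents $I_\sigma^m$ in the upper half-plane, also for $\gamma\to0$, and continues it across the real axis.

On the first three pieces, $|w|^{1/2}\lesssim|x|\lesssim1$ and
\begin{equation}
\label{ideal}
r_\sigma=\pm x^{-1}[1+O(\zeta/|x|)].
\end{equation}
Using the ideal value $\pm x^{-1}$ there causes an error $O(L^{m+3}|w|^{\nu/2})$, which is smaller than $|w|^{\nu-1}$ by a power of $|w|$.

On the fourth piece we set $b=\kappa_\sigma-y/2d$ with $y\le L/2$. Then $x=\lambda_\sigma e^y$ and
\begin{equation}
r_\sigma=\pm\frac{1+O(\zeta)}{\lambda_\sigma(e^y+s)},\qquad s=\frac{1+b^{-2}}{1+\kappa^{-2}} .
\end{equation}
Here $|s|$ is bounded above and below, $\arg s=O(1/L)$, and both $s$ and $b/\kappa$ equal $1+O[(1+|y|)/L]$. The $O(\zeta)$ term again contributes an amount smaller than $|w|^{\nu-1}$ by a power of $|w|$. We split off the ideal value for $y>0$, which leaves
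\begin{equation}
\pm\frac{\kappa^m\lambda_\sigma^{\nu-1}}{2d}\int_{-\infty}^{L/2}\dd y\left(\frac b\kappa\right)^me^{\nu y}\left[\frac1{e^y+s}-\Theta(y)e^{-y}\right]
\end{equation}
($\Theta$: unit step function). Replacing $s$ and $b/\kappa$ by $1$ changes the integral by at most a constant times $L^{-1}\int\dd y\,(1+|y|)^{m+1}e^{\nu y}(1+e^y)^{-2}=O(1/L)$. The upper limit can then be sent to infinity with an error exponentially small in $L$. The remaining integral is Euler's beta integral minus an elementary one for $\nu<1$, and it is analytic for $0<\nu<2$. Thus
\begin{equation}
\label{master}
\pm I_\sigma^m=\int_{-i\omega}^{\kappa_\sigma}\dd b\,b^me^{-2b(z-d)}
+\frac{\kappa^m\lambda_\sigma^{\nu-1}}{2d}\left[\frac\pi{\sin\pi\nu}-\frac1{1-\nu}+O\!\left(\frac1L\right)\right],
\end{equation}
where the first two terms in the bracket cancel at $\nu=1$. The real lens acts as the ideal one with a complex wave-number cutoff $\kappa_\sigma$. For $\nu>1$, Eq.~(\ref{master}) tends to the ideal result of Ref.~\cite{Sambale}.

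For the rest of this section we fix $0<\nu<1$. Integration by parts shows that the integral in Eq.~(\ref{master}) cancels the term $-1/(1-\nu)$ within the stated error. Equations~(\ref{Psi}) and (\ref{Sigma}) then give
\begin{gather}
\label{power}
\Sigma=A(\kappa)\,e^{-i\theta}w^{\nu-1}[1+O(1/L)],\\
\label{A}
A(\kappa)\,e^{-i\theta}=\frac{3\pi\Gamma_0(1+\kappa^{-2})^{\nu-1}}{16\,d\sin\pi\nu}\left(W_s+W_pe^{-i\pi\nu}\right),\\
W_s=n_\parallel^2,\qquad W_p=\kappa^2n_\parallel^2+2(1+\kappa^2)n_\perp^2,
\end{gather}
with $A>0$ and $0\le\theta\le\pi\nu$. The error is a relative one because $|W_s+W_pe^{-i\pi\nu}|\ge(W_s+W_p)\cos(\pi\nu/2)$. For a magnetic mirror, $W_s$ and $W_p$ are interchanged. The exponent $\nu-1$ is the one known from the quasistatic anomalous resonance of a free slab of thickness $2d$ \cite{Review}.

\subsection{Absorbing LHM: perturbative regime}
\label{weak}

For $\omega_{10}=1$ we have $w\simeq i\eta/2$ and $\kappa\simeq\ln(2/\eta)/2d$. Equation~(\ref{power}) gives the small-absorption form of the quantities computed numerically in Ref.~\cite{Sambale}:
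\begin{align}
\label{Uweak}
U&=\frac{3\pi\Gamma_0(W_s-W_p)}{32\,d\cos(\pi\nu/2)}\left[\frac{\eta(1+\kappa^{-2})}2\right]^{\nu-1},\\
\label{Gweak}
\Gamma&=\frac{3\pi\Gamma_0(W_s+W_p)}{16\,d\sin(\pi\nu/2)}\left[\frac{\eta(1+\kappa^{-2})}2\right]^{\nu-1},
\end{align}
both with errors $O(\Gamma/L)$.

For a parallel dipole, $W_s-W_p=1-\kappa^2$. The potential is thus repulsive for slabs thicker than the threshold $2d=\ln(2/\eta)+O(1)$. For $d=5$ the threshold is near $\eta=10^{-4}$, in line with Ref.~\cite{Sambale}, where the barrier is lost between $10^{-4}$ and $10^{-5}$. Averaging over orientations gives $W_s-W_p=-4\kappa^2/3$, which removes the barrier altogether. Moreover, to leading order,
\begin{equation}
\label{ratio}
\frac{|U|}\Gamma=\frac{|W_s-W_p|}{2(W_s+W_p)}\tan\frac{\pi z}{2d}\le\frac12\tan\frac{\pi z}{2d}.
\end{equation}
In this regime, lowering the absorption raises the potential only at the price of a proportionally shorter lifetime, for either kind of mirror.

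\subsection{Weakly absorbing and nonabsorbing LHM}
\label{strong}

Equation~(\ref{Uweak}) diverges as $\eta\to0$ because $\Sigma$ is evaluated at its branch point $w=0$. The level shift moves the atom away from that point. To account for this, let $\alpha=2-\nu$ and define a frequency $\Omega$ by
\begin{equation}
\label{Omega}
\Omega^\alpha=a^{\nu-1}A(\kappa),\qquad\kappa=\frac L{2d},\qquad L=\ln\frac1{a\Omega}.
\end{equation}
We take $\Omega\to0$, with $d$ and $\kappa$ restricted as above, while
\begin{equation}
\theta,\qquad\delta=(\omega_{10}-1)/\Omega,\qquad\rho=\gamma/2\Omega\ge0
\end{equation}
tend to finite limits. Note that $\Gamma_0=O(L\Omega^\alpha)\ll\Omega$. For a fixed geometry the limit is just $\Gamma_0\to0$. Then $\kappa\simeq\ln(1/\Gamma_0)/[2(2d-z)]$ and
\begin{equation}
\label{Omegafixed}
\Omega\simeq\left[\frac{3\pi a^{\nu-1}(n_\parallel^2+2n_\perp^2)}{64\,d\,(2d-z)^2\sin(\pi z/d)}\;\Gamma_0\ln^2\Gamma_0\right]^{d/(2d-z)}.
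\end{equation}

Put $\omega=1+\Omega X$. The value of $\kappa$ in Eq.~(\ref{power}) differs from that in Eq.~(\ref{Omega}) by a factor $1+O(1/L)$. Hence
\begin{equation}
\label{S}
\frac{h(1+\Omega X)}\Omega\;\longrightarrow\;\frac1{S(X)}\equiv X-\delta-e^{-i\theta}(X+i\rho)^{\nu-1},
\end{equation}
locally uniformly for $X\ne-i\rho$, also on the continued sheets.

We now use a standard continuity theorem \cite{Geronimo}. If Stieltjes transforms of probability measures converge in the upper half-plane to $S$, and $XS(X)\to1$ as $X\to i\infty$, then the measures converge weakly to a probability measure with transform $S$. Their Fourier transforms then converge uniformly on bounded intervals. Applied to Eqs.~(\ref{c}) and (\ref{S}), this gives $c(t)=C(\tau)+o(1)$ for bounded $\tau=\Omega t$, where $\int_0^\infty\dd\tau\,e^{iX\tau}C(\tau)=iS(X)$. Expanding $S$ in powers of $(X+i\rho)^{-1}$ and $(X+i\rho)^{-\alpha}$ at large $\im X$ and inverting term by term, we obtain the everywhere convergent series
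\begin{equation}
\label{C}
C(\tau)=e^{-\rho\tau}\sum_{j,l\ge0}\binom{j+l}l\frac{(\delta+i\rho)^je^{-il\theta}(-i\tau)^{j+\alpha l}}{(j+\alpha l)!},
\end{equation}
with factorials defined by the gamma function.

This result does not depend on the RWA. Write $H=H_R+V$, with $V$ the counter-rotating terms, and let $B=\hat\sigma^\dagger\hat a^\dagger[(H_F+\omega_{10})^{-1}v]$. For the RWA solution $\Phi(t)$,
\begin{equation}
(i\partial_t-H)(1-B)\Phi=([H_R,B]-V+VB)\Phi .
\end{equation}
The commutator of $B$ with the uncoupled Hamiltonian cancels $V\Phi$, leaving a vector of norm $O(\|v\|^2)$. The exact and RWA states therefore differ by $O(\Gamma_0^{1/2}+\Gamma_0t)$, which vanishes for bounded $\Omega t$. Estimates of this type are given in Ref.~\cite{Burgarth}.

By Hurwitz's theorem, the dressed levels are given by the roots of
\begin{equation}
\label{roots}
X-\delta=e^{-i\theta}(X+i\rho)^{\nu-1},\qquad U-i\Gamma/2=\Omega[X-\delta+o(1)].
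\end{equation}
Consider a resonant atom, $\delta=0$. For $\rho\gg1$ there is a root $X\simeq e^{-i\theta}(i\rho)^{\nu-1}$ with residue close to one, which reproduces Eqs.~(\ref{Uweak}) and (\ref{Gweak}). The regime of Ref.~\cite{Sambale} is therefore $\gamma\gg\Omega$. For any $\rho$, every root obeys $|X|\,|X+i\rho|^{1-\nu}=1$, so that $|\re X|\le1$ and
\begin{equation}
\label{ceiling}
|U|\le\Omega[1+o(1)].
\end{equation}
The potential thus has a ceiling that does not depend on the absorption.

For $\delta=\rho=0$, Eq.~(\ref{C}) is a Mittag-Leffler function whose order is set by the position of the atom:
\begin{gather}
\label{ML}
C(\tau)=E_\alpha\!\left[e^{-i\theta}(-i\tau)^\alpha\right]
=\frac{e^{-iX_+\tau}+e^{-iX_-\tau}}\alpha+O(\tau^{-\alpha}),\\
X_+=e^{-i\theta/\alpha},\qquad X_-=-e^{i(\pi\nu-\theta)/\alpha}.
\end{gather}
The large-$\tau$ form follows by closing the inversion contour around a cut in the lower half-plane. Each root has residue $1/\alpha$, and the cut contributes $O(\tau^{-\alpha})$ because $S=O(X^{\alpha-1})$ at the origin. For $\theta=\pi\nu$, this is the dynamics of an atom at a power-law band edge \cite{John,Nakabayashi}.

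For a perpendicular dipole, $\theta=\pi\nu$ and $X_-=-1$. The level is undamped on the scale $\Omega$, and its potential is $U\simeq-\Omega$. With a magnetic mirror, $\theta=0$ and $U\simeq+\Omega$. The same values hold for any orientation when the geometry is fixed and $\Gamma_0\to0$, since then $\kappa\to\infty$. Hence the potential of the lossless lens is finite, its magnitude is given by Eq.~(\ref{Omegafixed}), and the bound (\ref{ceiling}) is sharp. For a parallel dipole and a thick slab on a conducting mirror, the repulsive level $X_+$ is the longer-lived one if $\kappa<1$.

\subsection{Force}

It remains to show that these level shifts govern the force $F=-\langle\partial_zH\rangle$, which we evaluate in the RWA. Let $\hat\Delta=H_F-1$. The one-photon part of the state is $\psi=-i\varphi_t(\hat\Delta)v$, with $\varphi_t(\Delta)=\int_0^t\dd t'\,e^{-i\Delta(t-t')}c(t')$, and
\begin{equation}
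\label{eom}
i\dot c-\delta\Omega c=\langle v|\psi\rangle,\qquad F=-2\re[c^*\langle\partial_zv|\psi\rangle].
\end{equation}
With $K(t)=\int_0^t\dd t'\,|\dot c|$, we have $|\varphi_t|\le t$ and, by partial integration, $|\Delta\varphi_t|\le2+K$. For any one-photon vector $u$, the Cauchy--Schwarz inequality therefore gives
\begin{gather}
\label{CS}
|\langle u|\psi\rangle|\le(2+\Omega t+K)N(u)N(v),\\
\label{N}
N(u)^2\equiv\langle u|(\Omega+|\hat\Delta|)^{-1}|u\rangle\le\int_\Omega^\infty\frac{\dd\xi}\xi\,|\Sigma_u(1+i\xi)| .
\end{gather}
Here $\Sigma_u$ is the self-energy formed with $u$ instead of $v$, and we used $(\Omega+|\Delta|)^{-1}\le\int_\Omega^\infty\dd\xi/(\xi^2+\Delta^2)$.

We apply this to $u=v$ and to $u=\partial_zv+\kappa v$, splitting the integral at $\xi_0=\Omega^{(1-\nu)/2}$. Above $\xi_0$, the bound $|\Sigma_u|\le\|u\|^2/\xi$ gives contributions smaller than $\Omega$ by a power of $\Omega$. Below $\xi_0$, Eq.~(\ref{power}) applies with $\kappa$ replaced by a comparable value $\kappa_\xi$, where $|\kappa-\kappa_\xi|\lesssim\kappa[1+\ln(\xi/\Omega)]/L$. Thus $|\Sigma_v|\lesssim\Omega(\xi/\Omega)^{\nu-1}$.

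For the second vector, note that $\ten G^{(1)}(z,z',\omega)$ depends on the positions through $e^{-b(z+z')}$. Each $I_\sigma^m$ is therefore replaced by
\begin{equation}
\kappa^2I_\sigma^m-2\kappa I_\sigma^{m+1}+I_\sigma^{m+2}=I_\sigma^m\left[(\kappa-\kappa_\xi)^2+O(\kappa^2/L)\right],
\end{equation}
while the free-space and off-resonant terms are $O(\kappa^2\Gamma_0)$. Integration over $\xi$ yields
\begin{equation}
N(v)^2=O(\Omega),\qquad N(\partial_zv+\kappa v)^2=O(\kappa^2\Omega/L).
\end{equation}

The first estimate, Eqs.~(\ref{eom}) and (\ref{CS}), and Gronwall's inequality show that $K$ is bounded for bounded $\tau$. The second then allows us to replace $\partial_zv$ by $-\kappa v$ in $F$, with an error $O(\kappa\Omega L^{-1/2})$.

Finally, $\dot c/\Omega$ converges along with $c$. Indeed, Eq.~(\ref{N}) with $M\Omega$ in place of $\Omega$ shows that the modes with $|\Delta|>M\Omega$ contribute $O(M^{\nu-1})+o(1)$ to $\langle v|\psi\rangle/\Omega$. For fixed $M$, the contribution of the other modes has a bounded $\tau$ derivative. So $\dot c/\Omega$ is asymptotically equicontinuous, and its limit must be $C'$. We arrive at
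\begin{equation}
\label{F}
F(t)=2\kappa\Omega\left\{\re\!\left[C^*(iC'-\delta C)\right]+o(1)\right\}
\end{equation}
for bounded $\Omega t$ and any $\rho\ge0$.

For $\delta=\rho=0$ and an undamped level, the leading term settles at $2\kappa U/\alpha^2$ as $\tau\to\infty$. On the other hand, differentiating $h(\omega_*)=0$ with $h'\to\alpha$ and $\partial_z\Sigma\simeq-2\kappa\Sigma$ gives $\partial_zU\simeq-2\kappa U/\alpha$. The force is thus $-\partial_zU$ times the probability $1/\alpha$ that the dressed level is occupied.

\section{Spontaneous decay revisited}
\label{decay}

The undamped levels acquire a width on a scale smaller than $\Omega$. To find it, observe that for real $\omega$, real $w$ and $\lambda_\sigma>0$, both the path beyond $b_0$ and $r_\sigma$ on it are real. Only the first two pieces contribute to the imaginary part, and Eq.~(\ref{ideal}) gives
\begin{equation}
\label{real}
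\im I_\sigma^m=\pm\im\int_{-i\omega}^0\dd b\,b^me^{-2b(z-d)}+O(\zeta).
\end{equation}
This is the contribution of the propagating waves of the ideal lens. Further, expanding $h(\re\omega_*)$ about a nearly real zero $\omega_*$, where $h'$ has a positive limit $h'_*$, gives
\begin{equation}
\label{width}
\Gamma=-\frac{2\im\Sigma(\re\omega_*)}{h'_*+o(1)} .
\end{equation}

Take a perpendicular dipole with $0<\nu<1$, $\omega_{10}=1$ and $\gamma\ll\Omega$. Only one reflection coefficient enters, and at the undamped level its $\lambda_\sigma$ is positive when $\im w$ is omitted. By Eq.~(\ref{real}), $-2\im\Sigma$ then equals the ideal-lens rate \cite{KF,Sambale}
\begin{equation}
\Gamma_{\rm id}=\Gamma_0\left[1\pm3\,\frac{\sin\tilde z-\tilde z\cos\tilde z}{\tilde z^3}\right],\qquad\tilde z=2(z-d),
\end{equation}
up to $o(\Gamma_0)$. The signs now refer to the conducting and the magnetic mirror. Equation~(\ref{power}) may be differentiated in $w$ by Cauchy's estimate, and at the level it gives $\partial_w\Sigma\to(\nu-1)/a$. Restoring $\im w\simeq a\gamma/2$ and using $h'_*=\alpha$, we find
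\begin{equation}
\label{Gdressed}
\Gamma=\frac{d\,\Gamma_{\rm id}+(d-z)\gamma}{2d-z}+o(\Gamma_0+\gamma).
\end{equation}
In contrast with Eq.~(\ref{Gweak}), this rate stays finite as $\gamma\to0$.

The same estimates give the RWA decay law at all times. Away from $X=0$ and from the level, the density $-\pi^{-1}\im(1/h)$ of $P$ converges after rescaling to the continuous part of the limiting measure, whose mass is $1-1/\alpha$. Within any fixed number of widths of the level, it is asymptotic to a Lorentzian of mass $1/\alpha$. These masses add up to one, so by Scheff\'e's lemma the sum of the two parts approximates $P$ in total variation. The Fourier transforms then agree up to $o(1)$ uniformly in $t$. In particular,
\begin{equation}
\label{plateau}
|c(t)|^2=\left(\frac d{2d-z}\right)^2e^{-\Gamma t}+o(1)\qquad(\Omega t\to\infty).
\end{equation}

With a magnetic mirror, this level is a long-lived repulsive barrier, with
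\begin{equation}
\label{merit}
\frac U\Gamma\simeq\frac{(2d-z)\,\Omega}{d\,\Gamma_{\rm id}+(d-z)\gamma}.
\end{equation}
For a fixed geometry and $\gamma=O(\Gamma_0)$, this ratio grows at least as $\Gamma_0^{-(d-z)/(2d-z)}$. It therefore exceeds the perturbative limit (\ref{ratio}) by an unbounded factor.

We turn to a parallel dipole at the focus $z=d$, with a conducting mirror. In Eq.~(\ref{master}) with $\nu=1$, the lower limits of integration cancel the free-space term of Eq.~(\ref{Psi}). This is the inhibition found in Ref.~\cite{KF}. The upper limits leave
\begin{equation}
\label{focus}
\Sigma=-\frac{3\Gamma_0}8\left[\frac{\kappa_p^3}3-\kappa_s+O\!\left(\frac{1+\kappa^2}{dL}\right)\right]+\Gamma_0R,
\end{equation}
where the part of the error proportional to $\kappa^2$ stems from $I_p^2$. In the perturbative regime, $\im\kappa_p\simeq-\im\kappa_s\simeq\pi/4d$, so that
\begin{equation}
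\Gamma\simeq\frac{3\pi\Gamma_0}{16\,d}\left[1+\frac{\ln^2(2/\eta)}{4d^2}\right].
\end{equation}

Now let $\gamma=0$ and $\omega_{10}=1$, with $d$ fixed and $\Gamma_0\to0$. Define $\Omega_f=\Gamma_0\ln^3(1/\Gamma_0)/(64d^3)$. Equation~(\ref{focus}) gives $h(1+\Omega_fX)/\Omega_f\to X+1$ locally uniformly for $X\ne0$. There is thus a level of weight tending to one, with $h'_*=1$. At its real part $\arg w=\pi$, so Eq.~(\ref{real}) applies to $I_p^2$, while $\im\kappa_s=-\pi/2d$. Equation~(\ref{width}) yields
\begin{equation}
\label{focusresult}
U\simeq-\frac{\Gamma_0\ln^3(1/\Gamma_0)}{64\,d^3},\qquad
\Gamma\simeq\frac{3\pi}{8d}\,\Gamma_0=\frac{3\lambda}{16\,d}\,\Gamma_0,
\end{equation}
with $\lambda$ the vacuum wavelength at the lens frequency. By the argument leading to Eq.~(\ref{plateau}), the decay is exponential.

The inhibition is therefore incomplete even without absorption. The vdW shift tunes the atom into the band of $s$-polarized surface polaritons. Their intensity at the focus and their group velocity are both proportional to $|w|$, so their contribution to the rate remains finite however small the shift is.

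\section{Concluding remarks and summary}
\label{sum}

The nonperturbative regime is relevant to the levitation example of Ref.~\cite{Sambale}, which has $\Gamma_0\approx3\times10^{-8}$, $d=9$ and $\eta=2\times10^{-6}$. Extrapolated to small $\nu$, Eq.~(\ref{Uweak}) gives $U\approx5\times10^3\,\Gamma_0$, or $3\times10^{-22}\,$J, which is the barrier height quoted there. However, this shift is more than a hundred times the material linewidth $\gamma\le10^{-6}$, so perturbation theory does not apply to it. For the same example with $a=2$ and $z=d/3$, Eq.~(\ref{Omega}) gives $\Omega\approx4\times10^{-6}$ and $\rho\approx0.1$, close to the lossless limit.

Such numbers are only indicative, since the corrections to our formulas decrease logarithmically. We have assumed a local medium, an infinite slab, a perfect mirror and an atom at rest. The results for $z<d$ hold at fixed $z/d$ and are not claimed to be uniform as $z\to0$ or $z\to d$. The force and the behavior at times of order $1/\Gamma_0$ were derived within the RWA. Like the example above, the regime $\gamma\lesssim\Omega$ requires extremely small losses.

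In summary, absorption is not needed for a finite vdW potential in the superlens geometry. Dispersion suffices once the level shift is treated self-consistently. Between the slab and the focus, the amplitude, the potential and the force are given by Eqs.~(\ref{C}), (\ref{roots}) and (\ref{F}), which connect the lossless lens to the perturbative regime. For a resonant atom the potential obeys the sharp bound (\ref{ceiling}).

Further, we have found the threshold for the perturbative barrier and shown that its height is limited by the linewidth. A magnetic mirror behind a nearly lossless slab removes this limitation.

Finally, a perpendicular dipole between a lossless slab and its focus retains the population $d^2/(2d-z)^2$ after a fast transient and then decays on the free-space time scale. A parallel dipole at the focus decays at the nonzero rate (\ref{focusresult}).

\end{document}
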